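\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sb}{\overline{\mathfrak S}}
\newcommand{\Rb}{\overline{\mathfrak R}}
\newcommand{\Fb}{\overline{\mathfrak F}}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\ce}{\mathcal E}
\newcommand{\co}{\mathcal O}
\newcommand{\cx}{\mathcal X}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dt}{d}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Picard group of stable spin curves]{A presentation of the Picard group
of the moduli of stable higher spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
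We give generators and all relations for the integral Picard group of each
component of the stack of stable $n$-pointed $r$-spin curves of genus
$g\ge5$. The result holds for every $r$, $n$ and type, over any algebraically
closed field in which $r$ is invertible. The relations refine those of Cornalba
and Jarvis. They hold in every genus, and they are the only relations among the
generators when $g\ge3$. We also determine the torsion subgroup and the cases in
which a Pfaffian generator exists.
\end{abstract}
\maketitle

\section{Introduction}

An $r$-spin curve of type $\mathbf m=(m_1,\dots,m_n)$ is an $n$-pointed curve
together with an $r$th root of $\omega(-\sum m_ip_i)$. Jarvis \cite{J1}
compactified the stack of these objects by allowing the root to be a
torsion-free sheaf on a stable curve. The main theorem of \cite{J2} is the
relation
\begin{equation}\label{jarvis}
r\beta=(2r^2-12r+12)\lambda-2r^2\mu+(r-1)\delta
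\end{equation}
in the integral Picard group of the unpointed stack. Here $\lambda$ is the Hodge
class, $\mu$ is the determinant of cohomology of the root, and $\beta$ and
$\delta$ are boundary divisors.

This leaves open what the other relations are, and which bundles generate the
group. We answer the first question for $g\ge3$ and the second for $g\ge5$, with
arbitrary marked points and in every characteristic prime to $r$. The answer is a
presentation by five kinds of relations, from which \eqref{jarvis} follows by
eliminating a generator.

\subsection{Overview and Outline of the Paper}

Section~\ref{spin} collects the facts we need about spin curves. In
Section~\ref{picard} we state the presentation (Theorem~\ref{main}), prove the
relations, and show that there are no others. Marked points have two effects.
They create torsion, and for even $r$ they remove the Pfaffian generator as soon
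as four of the $m_i$ are odd.

The proof that our bundles generate has three steps. In Section~\ref{coh} we
compute the second rational cohomology by reducing to one-dimensional boundary
strata. In Section~\ref{gen} we pass to integer coefficients over $\C$, and in
Section~\ref{charp} to positive characteristic. Section~\ref{ex} contains
examples, one of which shows that the bound $g\ge5$ cannot be lowered for all $r$.

\subsection{Previous Work}

For $r=2$, relation \eqref{jarvis} is due to Cornalba \cite{Co}. Pointed
versions, including (R1) below, are in \cite{JKV}, and Chiodo's formula \cite{Ch}
gives such relations with rational coefficients. For $r=2$ the rational Picard
group was found by Harer \cite{H2} for $g\ge9$ and by Putman \cite{P2} for
$g\ge5$.

The closest earlier result is that of Randal-Williams \cite{RW1}. Using
homological stability, he computed the integral Picard group of the stack of
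\emph{smooth, unpointed, complex} $r$-spin curves for $g\ge9$. A Pfaffian class is
among his generators. Pernigotti \cite{Pe} treated the rational Picard group of
the compactification. For stable curves without spin structure see
\cite{AC1,Mw,FV}.

We use the inductive method of Arbarello and Cornalba \cite{AC2} in place of
homological stability, and we rely on the theorem of Calderon and Salter \cite{CS}
on framed mapping class groups. Lemma~\ref{pf} is a form of Mumford's parity
argument \cite{Mu}, and the second test family in Section~\ref{tests} is suggested
by Morita's formula \cite{Mo} for $\kappa_1$. Section~\ref{forms} adapts an
argument of Landesman and Litt \cite{LL} and the slope bound of Pandharipande
\cite{Pa}.

\subsection{Conventions and Notation}

We work over an algebraically closed field $k$ in which $r\ge2$ is invertible, and
we assume $2g-2+n>0$ and $r\mid 2g-2-\sum m_i$. We write $\Sb$ for a connected
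component of $\Sb^{1/r,\mathbf m}_{g,n}$ and $\mathfrak S$ for its locus of smooth
curves. The universal curve is $\pi:\cx\to\Sb$, with sections $\sigma_i$,
dualizing sheaf $\omega$ and $r$th root $\ce$. Picard groups are those of stacks
and are written additively. We put $\dt(\cdot)=\det R\pi_*(\cdot)$, and
$\langle\ ,\ \rangle$ is the Deligne product \cite{D2}.

\section{Spin Curves}\label{spin}

\subsection{Stable Spin Curves}

We recall some facts from \cite{J1,J2}. The stack of stable spin curves is a
smooth, proper Deligne--Mumford stack over $\Z[1/r]$ with projective coarse space.
Each node has an \emph{order} $\{u,v\}$. Either $\ce$ is locally free there and
$u=v=0$ (a \emph{Ramond} node), or $u,v>0$ and $u+v=r$. The spin structure is
recovered from its pullback to the normalization and a gluing datum, which varies
in a torsor under the roots of unity of order $\gcd(u,r)$. Locally, the map to
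$\Mb_{g,n}$ extracts a root of order $r/\gcd(u,r)$ of the smoothing parameter of
each node. Hence the components of the stack and of its boundary are the same in
all characteristics. Automorphisms which fix the underlying curve have order
dividing $r$.

For an irreducible component $D$ of the boundary of $\Sb$, let $\{u_D,v_D\}$ be
the order of the node, and put $c_D=\gcd(u_D,r)$ and $r_D=r/c_D$.

\subsection{Rigidified Spin Curves}

Let $n\ge1$, and put $\psi_i=\sigma_i^*\omega$ and $\ell_i=\sigma_i^*\ce$. The
spin structure identifies $\ell_i^{\otimes r}$ with $\psi_i^{\otimes(m_i+1)}$. The
choices of non-zero vectors $t_i\in\psi_i$ and $e_i\in\ell_i$ with
$e_i^r=t_i^{m_i+1}$ form a torsor over $\Sb$ under the group
\[
\T=\prod_i\{(t,e)\in\mathbb G_m^2:e^r=t^{m_i+1}\}.
\]
Let $\Fb$ be a connected component of this torsor and let $\Rb=\Fb/\T^0$. Then
$\Rb\to\Sb$ is a connected \'etale Galois cover, with group
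$G\subset\pi_0(\T)\cong\prod\Z/\gcd(r,m_i+1)$.

For even $r$ put $s=r/2$ and $J=\{i:m_i\text{ is odd}\}$, a set of even
cardinality. For odd $r$ put $J=\emptyset$. The class
\[
\varrho=\sum_{i\in J}\Bigl(s\ell_i-\frac{m_i+1}2\psi_i\Bigr)
\]
comes from a character of $\pi_0(\T)$ of order at most two.

For the rest of this section let $k=\C$. Let $\Sigma$ be a compact oriented
surface of genus $g\ge2$ with $n$ boundary circles, and let $\Mod(\Sigma)$ be its
mapping class group relative to the boundary. On a smooth curve with chosen $t_i$,
the data $(\ce,e_i)$ are the $r$-spin structures on $\Sigma$ relative to the
boundary. They form a torsor under $H_1(\Sigma;\Z/r)$. The fundamental group of
the interior $\mathfrak F\subset\Fb$ is the stabilizer $\Gamma\subset\Mod(\Sigma)$
of one such structure $\phi$.

The structure $\phi$ assigns a \emph{winding number} $\phi(c)\in\Z/r$ to each
oriented simple closed curve $c$. With suitable sign conventions the following
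hold; see \cite[\S2]{RW2}, in particular Theorem~2.9 there.
\begin{itemize}
\item[(W1)] $(\phi+w)(c)=\phi(c)+c\cdot w$, and the Dehn twist about $c$ acts by
$T_c\phi=\phi+\phi(c)[c]$.
\item[(W2)] The winding numbers of the boundary circles of a subsurface $X$ add up
to $-\chi(X)$. Those of $\Sigma$ are the $m_i+1$. Pinching $c$ gives a node of
order $\{\phi(c),-\phi(c)\}$ modulo $r$.
\item[(W3)] In genus at least two the mapping class group has one orbit on spin
structures if $r$ is odd, and two if $r$ is even. The two orbits are distinguished
by the Arf invariant, and adding $[c]$ to $\phi$ changes this invariant exactly
when $\phi(c)$ is even.
\end{itemize}
The same statements hold for framings, which are the case $r=0$. By (W1) and the
Euclidean algorithm, every one-holed torus contains a non-separating curve of
winding number zero.

\begin{lemma}\label{group}
For $g\ge2$, the group $G$ is the kernel of the character $\varrho$.
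\end{lemma}

\begin{proof}
Multiplying $e_i$ by $e^{2\pi\sqrt{-1}/r}$ generates the $i$th factor of
$\pi_0(\T)$. Up to sign, it adds the class of the $i$th boundary circle to $\phi$.
Now apply (W3). By smoothness and properness the result holds over every $k$.
\end{proof}

A \emph{subsurface} will be connected, with negative Euler characteristic and no
null-homotopic boundary circle. Its complementary components may be annuli.

\begin{lemma}\label{coord}
Let $X\subset A$ be subsurfaces sharing at most one boundary circle $c$. Suppose
that $A$ has genus at least two and that $Y=A\setminus X$ is connected.
\begin{enumerate}
\item If $Y$ has positive genus, the images of $X$ under $\Mod(A)$ realize every
winding number function on $X$ with the given value on $c$.
\item If $Y$ has genus at least two, any two images with the same winding numbers
differ by an element of $\Gamma\cap\Mod(A)$.
\end{enumerate}
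\end{lemma}

\begin{proof}
By (W3), the $\Mod(A)$-orbit of $\phi$ consists of the elements of $\phi+H_1(A)$
having, if $r$ is even, the same Arf invariant as $\phi$. The intersection pairing
maps $H_1(A)$ onto the dual of $H_1(X)/[c]$, and its kernel is the image of
$H_1(Y)$. This gives (1), because a curve of winding number zero in $Y$ can be used
to correct the Arf invariant. For (2), apply the first sentence to $Y$.
\end{proof}

\subsection{Boundary Strata}

For a subsurface $X$, let $\overline M(X)$ be the coarse moduli space of stable
curves of the corresponding type. Let $Z(X)$ be the quotient of the augmented
Teichm\"uller space of $X$ by the stabilizer of $\phi$ in $\Mod(X)$. This is a
projective variety with quotient singularities, finite over $\overline M(X)$
\cite{HV}. In particular $Z=Z(\Sigma)$ is the coarse space of $\Rb$.

If $X\subset A$, fixing a marked stable curve on the complement gives a morphism
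$Z(X)\to Z(A)$ whose homotopy class does not depend on the choice. Disjoint
subsurfaces give morphisms from products in the same way. Every component of the
preimage of a closed stratum of $\overline M(A)$ is the image of such a morphism.
If $X$ has genus zero, then $\Mod(X)$ acts on $\phi+H_1(X)$ by translations. So
$Z(X)\to\overline M(X)$ is then an abelian cover whose degree divides a power
of $r$.

The one-dimensional strata come from four-holed spheres and one-holed tori.
\emph{If $g\ge5$, each of these has a complementary component of genus at least
two.} Indeed, if a four-holed sphere has $j$ complementary components, their genera
add up to $g-4+j>j$.

\section{Picard Group}\label{picard}

\subsection{The Tautological Bundles}

Let $\tilde\cx=\mathbb P(\ce)$ be the semi-stable model of \cite[\S3.3]{J2} and let
$L=\co(1)$, so that $L$ pushes forward to $\ce$. Put
\begin{gather*}
\lambda=\dt(\co),\qquad \mu=\dt(\ce)=\dt(L),\qquad \nu=\langle L,L\rangle,\\
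\delta=\sum_D r_DD,\qquad \beta=\sum_D\frac{u_Dv_D}{c_D}D.
\end{gather*}
For even $r$, choose integers $k_i$ with $|2k_i-m_i|\le1$ and $\sum2k_i=\sum m_i$.
Let $\bar u_D\in\{0,1\}$ be the parity of $u_D$, and put
\[
\vartheta=\lambda+s(\mu-\lambda)+\binom s2\nu
+\sum_i\Bigl(sk_i\ell_i-\binom{k_i+1}2\psi_i\Bigr)
+\sum_D\frac{r_D(u_Dv_D-\bar u_D)}8D.
\]
We will see that the coefficients of $\vartheta$ and of $\frac r2\beta$ are
integers.

\subsection{Main Theorem}

\begin{theorem}\label{main}
\begin{enumerate}
\item In every genus, the following relations hold in $\pic\Sb$:
\begin{gather}
r\ell_i=(m_i+1)\psi_i,\tag{R1}\\
2(\mu-\lambda)+(r-1)\nu+\sum m_i\ell_i+\beta=0,\tag{R2}\\
r(\mu-\lambda)+\binom r2\nu+\sum\binom{m_i+1}2\psi_i+\frac r2\beta=0,\tag{R3}\\
12\lambda-\delta=r^2\nu+\sum m_i(m_i+2)\psi_i+r\beta.\tag{R4}
\end{gather}
If $r$ is even and $|J|\le2$, there is also a class $\zeta$ with
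\begin{equation}
2\zeta=\vartheta.\tag{R5}
\end{equation}
\item Let $\Lambda$ be the abelian group with generators
$\lambda,\mu,\nu,\ell_i,\psi_i$ and the boundary components $D$, and relations
\textup{(R1)--(R4)}. If $r$ is even and $|J|\le2$, add the generator $\zeta$ and
the relation \textup{(R5)}. The map $\Lambda\to\pic\Sb$ is injective if and only if
$g\ge3$.
\item If $g\ge5$, the map $\Lambda\to\pic\Sb$ is an isomorphism.
\end{enumerate}
\end{theorem}

Setting every $D$ equal to zero gives a presentation of $\pic\mathfrak S$. The
description of $\Lambda$ in Section~\ref{indep} gives the following.

\begin{corollary}\label{structure}
If $g\ge5$ and $\Sb$ has $b$ boundary components, then
\[
\pic\Sb\cong\Z^{1+n+b}\oplus
\Bigl(\bigoplus_i\Z/\gcd(r,m_i+1)\Bigr)\Big/\langle\varrho\rangle ,
\]
where $\varrho$ is the sum of the elements of order two in the summands with
$i\in J$.
\end{corollary}

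The torsion lies in the span of the $\ell_i$ and $\psi_i$, so the theorem does not
depend on which solution $\zeta$ of (R5) is used.

\subsection{Proof of the Relations}

\begin{lemma}\label{pf}
Consider a family of nodal curves over a smooth Deligne--Mumford stack in
characteristic different from two. Let $\theta$ be a relatively torsion-free sheaf
with a symmetric pairing $\theta\otimes\theta\to\omega$ which identifies $\theta$
with its Serre dual. Then $\dt(\theta)$ is divisible by two.
\end{lemma}

\begin{proof}
Away from codimension two, $\pi_*\theta$ is locally free and is dual to
$R^1\pi_*\theta$ modulo its torsion $Q$. So $\dt(\theta)$ is $2\det\pi_*\theta$
minus the divisor of $Q$. It suffices to show that $Q$ has even length when the
base is a discrete valuation ring.

Choose $t\ne0$ killing $Q$. The Bockstein map
$\partial:H^0(\theta/t)\to H^1(\theta/t)$ has image isomorphic to $Q$. The pairing
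$\operatorname{tr}(x\cdot\partial y)$ is skew, since $\partial$ is a derivation and
vanishes on $H^0(\omega/t)$. By duality its radical is $\ker\partial$. Thus $Q$
carries a perfect alternating pairing and has even length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Relation (R1) was noted above. Bilinearity of the Deligne product gives
\begin{equation}\label{expand}
\dt\bigl(L^j({\textstyle\sum} j_i\sigma_i)\bigr)
=\lambda+j(\mu-\lambda)+\binom j2\nu
+\sum_i\Bigl(jj_i\ell_i-\binom{j_i+1}2\psi_i\Bigr).
\end{equation}
We may ignore codimension two in $\Sb$. Near a non-Ramond node over $D$ the curve
is $xy=\tau^{r_D}$. Write $x=z^{r_D}$, $y=w^{r_D}$, $\tau=zw$, $u'=u_D/c_D$ and
$v'=v_D/c_D$. Then $\ce$ is the module generated by $z^{u'}$ and $w^{v'}$. As in
\cite[\S3.3]{J2} we have $\omega=L^r(\sum m_i\sigma_i+E)$, where $E$ is the
exceptional divisor taken with multiplicity $e=u_Dv_D/c_D$ over $D$.

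Over an arc transverse to $D$ we have $E\cdot L=e$ and $E\cdot\omega=0$, so
$E^2=-re$. Therefore $\chi(\omega L^{-j}|_E)=(r/2-j)e$, and Serre duality gives
\[
\dt\bigl(L^{r-j}({\textstyle\sum} m_i\sigma_i)\bigr)
=\dt(\omega L^{-j})-(r/2-j)\beta=\dt(L^j)-(r/2-j)\beta .
\]
By \eqref{expand} and (R1), the case $j=0$ is (R3). The difference of the cases
$j=0$ and $j=1$ is (R2). Relation (R4) follows from Mumford's relation
$\langle\omega,\omega\rangle=12\lambda-\delta$ and the equalities
\[
\langle\omega,\omega\rangle=r\langle L,\omega\rangle+\sum m_i\psi_i,\qquad
\langle L,\omega\rangle=r\nu+\sum m_i\ell_i+\beta .
\]

Now let $r=2s$, and let $\ce^{[s]}$ be the reflexive $s$th power of $\ce$. Near the
node it is spanned by the monomials $z^{(s-a)u'}w^{av'}\tau^h$, with $a,h\in\Z$, in
which $z$ and $w$ have non-negative total exponents. The direct image of $L^s$ is
spanned by those with $h\ge0$, and its higher direct image vanishes. The quotient
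has length
\[
\sum_{a=0}^s\min\bigl(av',(s-a)u'\bigr)=\frac{r_D(u_Dv_D-\bar u_D)}8 .
\]
Hence $\vartheta=\dt(\ce^{[s]}(\sum k_i\sigma_i))$.

The sheaf $\theta=\ce^{[s]}(\sum\lceil m_i/2\rceil\sigma_i)$ is a square root of
$\omega(\sum_{i\in J}\sigma_i)$. If $J=\emptyset$, Lemma~\ref{pf} gives (R5). In
general, (R3) minus $s$ times (R2) reduces modulo (R1) to
\begin{equation}\label{rho}
\varrho=0.
\end{equation}
If $J=\{i,j\}$, this says that $\sigma_i^*\theta\cong\sigma_j^*\theta$. Since $\Sb$
is proper, we can scale the isomorphism so that its square matches opposite
residues. Gluing $\sigma_i$ to $\sigma_j$ then gives a square root of the dualizing
sheaf of a nodal family, with determinant $\vartheta$. Lemma~\ref{pf} applies again.
\end{proof}

On $\Rb$ the bundles $\sigma_i^*\theta$, $i\in J$, are trivial, so these sections
can be glued in pairs. Thus \emph{on $\Rb$ there is a class $\zeta$ with
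$2\zeta=\vartheta=\dt(\theta)$ for every $J$.}

\subsection{Independence}\label{indep}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The classes $\lambda$, $\psi_i$ and $D$ form a basis of $\Lambda\otimes\Q$. For
$g\le2$ a multiple of $\lambda$ is a boundary class on $\Mb_{g,n}$, so the map is
not injective.

Let $g\ge3$. We claim that these classes are independent in rational or $l$-adic
cohomology, and likewise on $\Rb$. By base change we may take $k=\C$. Restricting a
relation to $\mathfrak S$ and pushing it forward to $\mathfrak M_{g,n}$ shows that it
involves only the $D$ \cite{AC1}. By the Gysin sequence, its coefficients are then
the values of a class in $H^1(\mathfrak S;\Q)$ on loops around the $D$. These values
are zero, because powers of Dehn twists vanish in the first rational homology of
every finite-index subgroup of a mapping class group of genus at least three
\cite[Theorem~A]{P1}. So the kernel of our map is torsion.

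Let $\Psi\subset\Lambda$ be generated by the $\ell_i$ and $\psi_i$. We check that
$\Lambda/\Psi$ is free. Relation (R4) eliminates a non-separating Ramond divisor,
which occurs in no other relation. For odd $r$, relations (R2) and (R3) are $2$ and
$r$ times the relation
\begin{equation}\label{half}
\mu-\lambda+\tfrac{r-1}2\nu+\tfrac12\beta=0,
\end{equation}
which eliminates $\mu$. For even $r$, relation (R3) is $s$ times (R2). Using
$\mu-\lambda$ as a generator, (R5) eliminates $\lambda$ if it is present, and (R2)
has the coprime coefficients $2$ and $r-1$.

Thus all torsion lies in $\Psi$. By (R1) and \eqref{rho}, the group $\Psi$ is a
quotient of the character group of $\T$ modulo $\varrho$. The latter has rank $n$,
and by Lemma~\ref{group} its torsion is the character group of $G$. It injects into
$\pic\Sb$, since the $\psi_i$ are independent and $\Rb$ is connected and proper.
\end{proof}

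It suffices to prove part (3) for $n\ge1$. Indeed, if $n=0$, the universal curve
over $\Sb$ agrees away from codimension two with a component of
$\Sb^{1/r,(0)}_{g,1}$, and $\lambda,\mu,\nu,\vartheta$ pull back to their namesakes.
By the pointed case, the pullback of any $\xi\in\pic\mathfrak S$ is then the pullback
of a class from $\Lambda$ plus a multiple of $\ell_1$. Degrees on fibres show that
this multiple is zero, and $\pi^*$ is injective.

\section{Second Cohomology}\label{coh}

In this section and the next, $k=\C$, $g\ge5$ and $n\ge1$.

\subsection{Vanishing of First Cohomology}

Call a one-holed torus \emph{trivial} if its non-separating curves all have winding
number zero. By Lemma~\ref{coord} the trivial tori form one $\Gamma$-orbit.

\begin{lemma}\label{torus}
Let $X$ be a one-holed torus in a subsurface $A$ of genus at least two. There is a
two-holed torus $W$, with $X\subset W\subset A$, which contains a trivial torus and
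for which $Z(W)$ is, over $M_{1,1}$, the coarse space of the universal elliptic
curve. In particular $Z(W)$ is a rational surface.
\end{lemma}

\begin{proof}
Join $X$ by an arc to a non-separating curve $x$ of winding number zero in a
disjoint handle, and let $W$ be a neighborhood of the union. Its boundary winding
numbers are $0$ and $2$. If $f\in\Mod(W)$ preserves the winding numbers on $W$, then
$f\phi=\phi+j[x]$, and $j\in2\Z/r$ by (W3). Twisting about the other boundary circle
cancels $j[x]$.

Hence $Z(W)$ is a component of the space of two-pointed spin curves $(C,p,q,L)$ of
genus one with $L^r=\co(p-q)$. The point $q$ is determined by $(C,p,L)$, so this
space is the universal elliptic curve. Since it is irreducible, $\Mod(W)$ is
transitive on the winding number functions with these boundary values, and so $W$
contains a trivial torus.
\end{proof}

\begin{proposition}\label{hone}
If $A$ has genus $h\ge2$, then $H^1(Z(A);\C)=0$.
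\end{proposition}

\begin{proof}
Let $\alpha\in H^{1,0}(Z(A))$, and let $q$ be the push-forward of
$\sqrt{-1}\,\alpha\wedge\bar\alpha$ to $\overline M(A)$. It suffices to show that
$q=0$, as one sees by pairing with a power of an ample class. By \cite{AC2} we may
write
\[
q=a\lambda-b\,\delta_{\mathrm{irr}}-\sum b_{i,I}\delta_{i,I},
\]
with the conventions $\delta_{0,\{j\}}=-\psi_j$ and $b_{i,I}=b_{h-i,I^c}$.

By Lemma~\ref{torus}, $\alpha$ vanishes on $Z(X)$ for every one-holed torus $X$. It
also vanishes if $X$ is a four-holed sphere with a non-peripheral curve $c$ that is
null-homologous in $A$. For then $T_c$ fixes $\phi$, so $Z(X)\to\mathbb P^1$ has at
most two branch points and $Z(X)$ is rational. The degree of $q$ on the
corresponding strata is therefore zero. By \cite[Theorem~2.1]{GKM} this means that
\[
a=12b-b_{1,\emptyset},\qquad b_{j,\emptyset}=2b\quad(0<j<h),\qquad
b_{i,I}+b_{i',I}=b_{i'-i,\emptyset}\quad(i<i'),
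\]
whenever the terms are defined. In the last two equations $c$ bounds a subsurface
of genus $j$ and $i'-i$, respectively.

Taking $I=\emptyset$ and $(i,i')=(1,h)$ gives $b_{h,\emptyset}=0$. If $h\ge3$, the
pair $(1,2)$ gives $b=0$, and then every coefficient vanishes. If $h=2$, we get
$b_{0,I}=b_{2,I}=0$ and $b_{1,I}=2b$. Then
$q=b(10\lambda-\delta_{\mathrm{irr}}-2\delta_1)$, which is zero in genus two.
\end{proof}

\subsection{Reduction to Curves}

\begin{proposition}\label{detect}
A class $\xi\in H^2(Z;\C)$ which has degree zero on every one-dimensional $Z(X)$ is
zero.
\end{proposition}

\begin{proof}
By Harer's bound on the cohomological dimension \cite{H1}, a finite \'etale cover of
$\mathfrak M_{h,l}$, $l\ge1$, has no rational compactly supported cohomology below
degree $l-3$ if $h=0$, or below degree $2h-2+l$ if $h>0$. So $H^2_c$ vanishes on
every open stratum of $Z$ of dimension at least three. It follows that $H^2(Z)$
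injects into the cohomology of the union of the closed two-dimensional strata. By
\cite[8.2.7]{D1} it suffices to show that $\xi$ vanishes on each $Z(X)$ and each
$Z(X_1)\times Z(X_2)$ of dimension two.

We may assume that $\xi$ is real, of type $(1,1)$ or $(2,0)+(0,2)$. On each of these
surfaces $\xi$ is primitive, because an ample class pulled back from the base is a
combination of boundary curves. By the Hodge index theorem, $\xi^2$ has there a sign
depending only on the type, and it is zero only if $\xi$ restricts to zero. Let $q$
be the push-forward of $\pm\xi^2$ to $\overline M_{g,n}$, with the sign that makes $q$
non-negative on two-dimensional strata. We must show that $q$ vanishes on all of them.

\emph{Products.} Let $Y$ be a complementary component of $X_2$ of genus at least
two. Either $X_1\subset Y$, or $Y\cup X_2$ is disjoint from $X_1$. In both cases one
of $X_1,X_2$ lies in a subsurface of genus at least two that misses the other. By
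Proposition~\ref{hone} the $H^1\otimes H^1$ component of $\xi$ vanishes. The other
components vanish by hypothesis.

\emph{Five-holed spheres.} Such an $X$ has a complementary component $Y$ of positive
genus. Suppose first that $Y$ meets $X$ along at least four circles. Every
non-peripheral curve $c\subset X$ encloses two or three of a fixed set of four of
them. Let $c'\subset Y$ enclose the same circles, and let $c''\subset Y$ enclose a
handle as well. The three curves are homologous, and by (W2) we have
$\phi(c)\in\phi(c')+2\Z$ and $\phi(c'')=\phi(c')\pm2$. So some
$T_cT_{c'}^iT_{c''}^j$ lies in $\Gamma$. Thus composing $Z(X)\to Z$ with $T_c$ only
changes the marked curve on $Y$, and does not change the homotopy class. It follows
that $\xi|_{Z(X)}$ is Galois invariant. It comes from a class on $\overline M_{0,5}$
of degree zero on the boundary curves, and so it vanishes.

Otherwise $X$ has two boundary circles $z,v$ not adjacent to $Y$. Enlarge $X$ by a
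pair of pants in $Y$, with new boundary circles $x,y$, so that the rest of $Y$ stays
connected. In $\overline M_{0,6}$, the linear equivalence of two fibres of the
cross-ratio of $x,y,z,v$ gives
\[
q(D_{xy})+q(D_{zv})=q(D_{xz})+q(D_{yv}),
\]
where $D_{xy}$ is the divisor on which $x$ and $y$ collide, and we have omitted the
product strata. The divisor $D_{xy}$ is the stratum of $X$. The two on the right
come from five-holed spheres with fewer complementary components. Induction and
non-negativity give $q(D_{xy})=0$.

\emph{Two-holed tori.} In Getzler's relation on $\overline M_{1,4}$ \cite{Ge}, the
strata isomorphic to $\overline M_{1,2}$ occur as follows. The three which split the
marked points as $2+2$ have coefficient $12$, and the twelve which split them as
$1+3$ have coefficient $-4$. The remaining strata are of the kinds already treated.

Two-holed tori with connected complement all give the same value $q_0$. A four-holed
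torus with connected complement gives $36q_0-48q_0=0$, so $q_0=0$. If a two-holed
torus $X$ separates, one side has genus at least two. Enlarge $X$ by a four-holed
sphere on that side, keeping the side connected. In the resulting relation three
strata with coefficient $-4$ have the type of $X$, and the other two-holed tori have
connected complement. So $q$ vanishes on the stratum of $X$.
\end{proof}

\subsection{Relations Between the Curves}\label{curves}

Let $\xi\in H^2(Z;\Q)$. For a four-holed sphere $X$, let $F(X)$ be the degree of $\xi$
on $Z(X)$ divided by the degree of $Z(X)$ over $\overline M_{0,4}$. For a one-holed
torus, let $F(X)$ be the ratio of the degrees of $\xi$ and $\lambda$ on $Z(X)$.

Suppose that $X$ is a four-holed sphere or a trivial torus. Consider the family
$\mathbb P^1\to\Mb_{g,n}$ given by $\overline M_{0,4}$, or by a general pencil of
plane cubics. Then $F(X)=\deg_B\xi/\deg(B/\mathbb P^1)$ for a component $B$ of the
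coarse space of $\mathbb P^1\times_{\Mb_{g,n}}\Rb$ whose degree divides a power of $r$.
The $r$th power of any line bundle descends to $B$. So $F(X)\in\Z[1/r]$ when $\xi$ is
the class of a line bundle on $\Rb$.

\begin{theorem}\label{htwo}
The group $H^2(Z;\Q)$ has a basis consisting of $\lambda$, the $\psi_i$ and the
boundary components of $\Rb$. If $F$ takes values in $\Z[1/r]$ on four-holed spheres
and trivial tori, then the coefficients of $\xi$ lie in $\Z[1/r]$.
\end{theorem}

\begin{proof}
Independence was shown in Section~\ref{indep}. We subtract classes from $\xi$ until
$F=0$, dividing only by $r$, and then apply Proposition~\ref{detect}.

Let $W$ be a five-holed sphere with boundary circles $x,y,z,v,w$. A sphere \emph{of
type $xy$} is obtained from $W$ by cutting off a pair of pants containing $x$ and $y$.
Let $F_{xy}$ be the mean of $F$ over the corresponding curves in $Z(W)$. Pushing $\xi$
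forward to $\overline M_{0,5}$ gives
\begin{equation}\label{five}
F_{xy}+F_{zv}=F_{xz}+F_{yv}.
\end{equation}
We will use the following remark to remove the mean.
\begin{itemize}
\item[$(*)$] If $\phi(x)=1$ and $X$ has type $xy$, then $\Mod(X)$ maps onto the Galois
group of $Z(W)$. In particular $F_{xy}=F(X)$.
\end{itemize}
Indeed, sliding a curve $c$ across $x$ preserves $\phi(c)$, by (W2). So modulo $[x]$,
every twist in $W$ acts on $\phi$ trivially or like a twist in $X$. The multiples of
$[x]$ are produced by $T_x$, which acts trivially on $Z(W)$.

\emph{Step 1: spheres with connected complement.} Call these \emph{generic}. Label a
boundary circle $c$ by $\phi(c)-1$, and use the same letter for a circle and its
label. The four labels add up to $-2$, and labels add when two circles are cut off
by a pair of pants. By Lemma~\ref{coord}(2), $F$ is a symmetric function of the four
labels, which we write as a function of the first three. By Lemma~\ref{coord}(1) and
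\eqref{five},
\[
F(x+y,z,w)+F(x,y,w)=F(x,y+z,w)+F(y,z,w)
\]
for all $x,y,z,w\in\Z/r$. Let $H(x,w)$ be the mean of $F(x,z,w)$ over $z$, and let
$b(x)$ be the mean of $H(x,w)$ over $w$. Averaging first over $z$ and then over $w$
gives
\[
F(x,y,w)=H(x,w)+H(y,w)-H(x+y,w),\qquad H(x,y)=b(x)+b(y)-b(x+y).
\]
Therefore
\[
F(x,y,w)=b(x)+b(y)+b(w)+b(x+y+w)-b(x+y)-b(x+w)-b(y+w).
\]
Averaging this over the triples with sum $t$ gives $b(-2-t)=b(t)$. The class
$-\sum b(u_D-1)r_DD$, summed over the non-separating $D$, is thus well defined, and it
has the same values as $\xi$ on generic spheres. Subtract it.

\emph{Step 2: attached spheres.} Let $c$ be a separating curve, possibly peripheral.
Let $A$ be its side of larger genus; in case of a tie, take the side containing the
first boundary circle of $\Sigma$. Call $A$ the \emph{large side}. Its genus is at
least three. A four-holed sphere $X\subset A$ is \emph{attached to $c$} if
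$c\subset\partial X$ and $A\setminus X$ is connected. We claim that $F$ is constant on
the spheres attached to $c$.

If $A$ has genus at least four, Lemma~\ref{coord}(2) shows that $F(X)$ is a symmetric
function $f$ of the three other labels, whose sum is fixed. Apply \eqref{five} to the
five-holed spheres $W\subset A$ with $c\subset\partial W$ and $A\setminus W$ connected.
Two terms are generic, and we obtain $f(x+y,z,w)=f(x,y+z,w)$ for all possible labels.
So $f$ is constant.

If $A$ has genus three, the other side has genus at least two. In that side fix a
pair of pants $P$ with boundary $c,x,y$, connected complement and $\phi(x)=1$. Let
$z,v,w$ be the other boundary circles of $X$, and take $W=P\cup X$. Then \eqref{five}
and $(*)$ give $F(X)=-F_{zv}$. By $(*)$ again, $F_{zv}$ is a mean of values
$F(P\cup P')$, where $P'\subset X$ is a pair of pants containing $c$ and $w$. Since
$A\setminus P'$ has genus two, these values depend only on the label $w$. So $F(X)$
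is a function of any one of its three labels. Any two labels occur together, so $F$
is constant.

On spheres attached to $c$, the class $r_DD$ of the divisor defined by $c$ has $F=-1$.
If $c$ is peripheral, the corresponding $\psi_i$ has $F=1$. These classes vanish on
generic spheres and on spheres attached to curves outside the $\Gamma$-orbit of $c$.
So we may assume that $F=0$ on all attached spheres.

\emph{Step 3: the remaining spheres.} Suppose that $X$ has a complementary component
$Y$ of genus at least two, and boundary circles $z,v$ not adjacent to $Y$. Enlarge $X$
by a pair of pants in $Y$, with new circles $x,y$ and $\phi(x)=1$, so that the rest of
$Y$ stays connected. Then
\[
F(X)=F_{xz}+F_{yv}-F_{zv}.
\]
If $X$ has two complementary components, the first two terms are generic. If each
component meets $X$ along two circles, take $Y$ on the large side of a separating
curve in $X$. The spheres of type $zv$ are then attached, so $F(X)=0$. If the
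components meet $X$ along three circles and one circle, and $X$ is not attached, take
$Y$ to be the second component. The spheres of type $zv$ are then of the kind just
treated. Finally, if there are three or four components, choose $z$ and $v$ on
different ones. All three terms involve fewer components, and $F(X)=0$ by induction.

\emph{Step 4: tori.} The class $\lambda$ has degree zero on all spheres. Subtract a
multiple of it so that $F=0$ on trivial tori. Given any one-holed torus $X$, choose $W$
as in Lemma~\ref{torus}. The general fibre of $Z(W)\to\overline M_{1,1}$ is rational,
the fibres over $M_{1,1}$ are irreducible, and the remaining fibre consists of curves
coming from spheres. So $\xi$ has degree zero on every component of every fibre, and
it is a multiple of $\lambda$ on $Z(W)$. This multiple is zero, because $W$ contains a
trivial torus. Hence $F(X)=0$.
\end{proof}

\section{Generators over the Complex Numbers}\label{gen}

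\subsection{Admissible Twists}

A twist is \emph{admissible} if its curve is non-separating and has winding number
zero. Calderon and Salter \cite[Proposition~5.11]{CS} prove that, for $g\ge5$, the
stabilizer in $\Mod(\Sigma)$ of any relative framing is generated by the twists
admissible for that framing.

Fix integers $\hat m_i\equiv m_i\pmod r$ with sum $2g-2$. A \emph{lift} of $\phi$ is a
framing $\hat\phi$ with boundary winding numbers $\hat m_i+1$ which reduces to $\phi$.
If non-separating curves $e,e'$ bound a two-holed torus, the \emph{bounding pair map}
$T_eT_{e'}^{-1}$ acts trivially on homology and adds $\pm2[e]$ to every framing.

\begin{lemma}\label{adm}
The group $\Gamma$ is generated by the twists admissible for $\phi$.
\end{lemma}

\begin{proof}
The subgroup $\Gamma'$ generated by these twists contains the stabilizer of a lift
$\hat\phi$. So it suffices to show that $\Gamma\hat\phi=\Gamma'\hat\phi$. Bounding
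pair maps change the winding number of a non-separating curve $c$ by any even integer
without changing $[c]$. Hence $\Gamma'$ moves any lift $\hat\phi$ to $\hat\phi+j[c]$
whenever $r\mid j$ and $j\equiv\hat\phi(c)\pmod2$.

The non-separating curves of even winding number generate $H_1(\Sigma;\Z)$, since the
band sum of an odd curve with an even curve in a disjoint handle is even. So lifts
which agree modulo two are $\Gamma'$-equivalent. This settles the case of even $r$.
For odd $r$, the moves above act on reductions modulo two like arbitrary
non-separating twists, and these generate $\Mod(\Sigma)$. So any two elements of
$\Gamma\hat\phi$ can first be made to agree modulo two.
\end{proof}

Let $\mathfrak F'\subset\Fb$ be the open locus of curves that are smooth, or
irreducible with a single Ramond node. Admissible twists are loops around its boundary,
so $\mathfrak F'$ is simply connected. Hence so is $\Rb$. It follows that both Picard
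groups are torsion-free, and that $\pic\Rb$ injects into $H^2(Z;\Q)$. The map
$\pic\Rb\to\pic\mathfrak F'$ is onto, and its kernel is generated by the $\ell_i$, the
$\psi_i$ and the deleted boundary components. On $\mathfrak F'$, relation (R4) reads
$\delta=12\lambda-r^2\nu$.

\subsection{Two Test Families}\label{tests}

\begin{lemma}\label{cycles}
There are classes $z_1,z_2\in H_2(\mathfrak F';\Z)$ such that $\nu(z_1)=0$ and
$\delta(z_1)=24$, while $\nu(z_2)$ is $2$ for even $r$ and $8$ for odd $r$.
\end{lemma}

\begin{proof}
Put $K=\omega(-\sum\hat m_i\sigma_i)$, so that $\langle K,K\rangle=r^2\nu$ on
$\mathfrak F'$. A lift $\hat\phi$ gives a topological trivialization of $K$ on a smooth
fibre $C$. A word in twists admissible for $\hat\phi$ defines a loop bounding a disc
$\Delta$ in $\mathfrak F'$. This disc meets the boundary divisor transversely once for
each letter, with sign equal to the exponent. The family over $\Delta$ is homotopy
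equivalent to $C$ with cells attached along curves of winding number zero. So the
trivialization of $K$ extends over it.

The configurations of curves $A_8$ and $E_8$ each have as neighborhood a surface of
genus four with one boundary circle. The boundary twist is the $18$th, respectively
the $15$th, power of the product of the eight twists \cite{Ma}. Frame each surface so
that the eight curves have winding number zero. Both Arf invariants vanish, because
the root lattices have determinants $9$ and $1$, which are $1$ modulo $8$. By (W3) the
two framed surfaces are isomorphic, and by Lemma~\ref{coord}(1) they embed in
$(\Sigma,\hat\phi)$. We obtain a trivial word with exponent sum $144-120=24$, and
hence a sphere $z_1$ with $\delta(z_1)=24$. Over this sphere $K$ is trivial outside a
neighborhood of one fibre, so $c_1(K)^2=0$.

Next let $N=r/2$ for even $r$ and $N=r$ for odd $r$. Choose curves $e_1,e_2$ meeting
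once, and let $f_j\in\Gamma$ be the $N$th power of a bounding pair map on $e_j$. The
$f_j$ act on framings as the translations by $\pm2N[e_j]$. Their commutator therefore
fixes $\hat\phi$, and bounds a disc $\Delta$ as above. Attaching $\Delta$ to a
one-holed torus $B_0$ with monodromies $f_1,f_2$ gives a torus $z_2$.

The trivialization over $\Delta$ lifts $c_1(K)$ to the relative cohomology of the family
over $(B_0,\partial B_0)$. By Leray--Hirsch this is
$H^*(B_0,\partial B_0)\otimes H^*(C)$. The component of $c_1(K)$ in $H^1\otimes H^1$
records how the $f_j$ change the trivialization, namely by the duals of $\pm2N[e_j]$.
Since $K$ has degree zero on $C$, we get $c_1(K)^2=\pm2(2N)^2$. With the right
orientation, $\nu(z_2)=8N^2/r^2$.
\end{proof}

\begin{proposition}\label{rigid}
The group $\pic\Rb$ is generated by $\lambda,\mu,\nu,\ell_i,\psi_i$, its boundary
components and, for even $r$, the class $\zeta$.
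\end{proposition}

\begin{proof}
It suffices to generate $\pic\mathfrak F'$. By Theorem~\ref{htwo}, each element has the
form $x\lambda+y\nu$ with $x,y\in\Z[1/r]$. Note that $\lambda(z_1)=2$. For odd $r$,
evaluation on $z_1$ gives $2x\in\Z$, so $x\in\Z$. Evaluation on $z_2$ then gives
$8y\in\Z$, so $y\in\Z$.

For even $r$ put $\eta=\mu-\lambda+s\nu$. On $\mathfrak F'$, relations (R2) and (R5)
become $\nu=2\eta$ and $\lambda=2\zeta+s^2\eta$. Thus $\zeta(z_1)=1$, $\eta(z_1)=0$ and
$\eta(z_2)=1$, so $\zeta$ and $\eta$ form a basis.
\end{proof}

\subsection{Descent}

\begin{lemma}\label{nopf}
If $|J|\ge4$, the class $\zeta\in\pic\Rb$ is not a pullback from $\Sb$.
\end{lemma}

\begin{proof}
The class $\zeta$ is $G$-invariant, since $2\zeta$ is and $\pic\Rb$ is torsion-free.
Lifts to $\zeta$ of two elements of $G$ commute up to a scalar, and all these scalars
would be $1$ if $\zeta$ descended. Passing from $\ce$ to $\theta$ maps $\Rb$ to the
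corresponding stack for $r=2$ and $m_i\in\{0,-1\}$. This map preserves $\zeta$, and it
is onto on Galois groups by Lemma~\ref{group}. So we may assume that we are in that
case, where $2\zeta=\mu$, and that $1,2,3,4\in J$.

Let $B$ be a component of the stack $\Rb$ for genus zero and type $(-1,-1,-1,-1)$. Its
objects have no automorphisms. By (W1) it is the Galois cover of $\overline M_{0,4}$,
ramified over the three boundary points, whose group $V\cong(\Z/2)^2$ consists of the
even sign changes of $e_1,e_2,e_3$. So $B\cong\mathbb P^1$. On $B$ the classes
$\lambda,\ell_i,\psi_i,\delta,\beta$ have degrees $0,0,4,12,6$. Relations (R4) and (R2)
give $\deg\nu=\deg\mu=-2$.

Now glue the fourth point to a Ramond point of a fixed rigidified spin curve of genus
$g$ carrying $p_4,\dots,p_n$. After changing the sign of $e_4$ if necessary, we obtain
a $V$-equivariant map $B\to\Rb$. It pulls $\zeta$ back to $\co(-1)$, and lifts of two
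generators of $V$ to $\co(-1)$ anticommute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) in characteristic zero]
We may take $k=\C$. Let $\xi\in\pic\Sb$, and express its pullback to $\Rb$ by
Proposition~\ref{rigid}. The boundary part is $G$-invariant because the other terms
are. Since the boundary components are independent and $\Rb\to\Sb$ is \'etale, it comes
from the boundary of $\Sb$. After subtracting an element of $\Lambda$, the pullback of
$\xi$ is therefore $0$, or else it is $\zeta$ and $|J|\ge4$. Lemma~\ref{nopf} excludes
the second case. In the first case $\xi$ comes from a character of $G$, so it is a
combination of the $\ell_i$ and $\psi_i$.
\end{proof}

\section{Positive Characteristic}\label{charp}

Let $k$ have characteristic $p\nmid r$. The main task is to rule out $p$-torsion.

\subsection{One-Forms}\label{forms}

In this subsection we also allow $r=1$ and $n=0$.

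\begin{lemma}\label{fibres}
Let $h\ge3$, and let $\mathfrak Y$ be one of the following.
\begin{enumerate}
\item A component of a stack of stable pointed spin curves of genus $h$. Put $c=1$.
\item The normalization, with the branches of the node labelled, of a non-separating
boundary divisor $D$ of $\Sb_{h+1}^{1/r}$ with $c=c_D\le h-1$.
\end{enumerate}
Then every one-form $\alpha$ on $\mathfrak Y$ vanishes on the fibres over
$\mathfrak M_h$.
\end{lemma}

\begin{proof}
Let $(C,x)$ be a general pointed curve of genus $h$, and let $N$ be an $r$-torsion line
bundle on $C$. We claim that $H^0(N(cx))=H^0(N)$. The moduli of such triples with $N$ of
a given order is irreducible \cite{DM}, so one example suffices. Glue $h$ general pairs
of points $a_j,b_j$ of $\mathbb P^1$, take $x=\infty$, and define $N$ by the same root
of unity $\epsilon$ at each node. Sections of $N(cx)$ are the polynomials $P$ of degree
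at most $c$ with $P(a_j)=\epsilon P(b_j)$. Each condition lowers the dimension until
only $H^0(N)$ remains, and $c+1\le h$. This proves the claim.

Now let one marked point move on $C$, with the others fixed. A component of the
resulting curve in $\mathfrak Y$ has as coarse space a tame cover $f:Y\to Y'\to C$. Here
$Y'\to C$ is \'etale and abelian of exponent dividing $r$, and $Y\to Y'$ is cyclic of
degree dividing $c$. If $\varphi\in H^0(Y,f^*\co(x))$ is an eigenvector for the cyclic
group, then $\varphi^c$ lies in a sum of spaces $H^0(N(cx))$. It is therefore constant.
So $h^0(f^*\co(x))=1$, and by duality the one-forms on $Y$ take arbitrary values along
$f^{-1}(x)$.

As the pointed curve $C$ varies, $\alpha|_Y$ extends to a one-form on the total space of
the family of covers. Hence the Kodaira--Spencer classes of this family kill
$\alpha|_Y$. Dually, the quadratic differential $\operatorname{tr}_f(\alpha\alpha')$ is
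zero for every one-form $\alpha'$ on $Y$. So $\alpha|_Y$ vanishes along $f^{-1}(x)$ for
general $x$, and $\alpha|_Y=0$. Apply this to each marked point.
\end{proof}

\begin{proposition}\label{noforms}
If $g\ge5$, or if $r=1$ and $g\ge3$, then $H^0(\Sb,\Omega^1)=0$.
\end{proposition}

\begin{proof}
The stacks $\mathfrak Y$ of Lemma~\ref{fibres} are smooth and proper over
$\mathfrak M_h$. So their one-forms come from the \'etale cover of $\mathfrak M_h$ in
the Stein factorization. The descended forms are regular along the boundary, because
the ramification there is tame.

In case (1), the components of a fibre correspond to $r'$-spin structures on the
unpointed curve, where $r'=\gcd(r,m_1,\dots,m_n)$. We may therefore assume that $n=0$
and $r\mid2g-2$. For $r=1$ and $g=3$ the result holds because the smooth and nodal
quartics form an open set in $\mathbb P^{14}$ with complement of codimension two. In the
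other cases we may assume, by induction, that $\Mb_{g-1}$ has no non-zero one-forms.

Let $U$ be the set of $u\in2\Z/r$ with $\gcd(u,r)\le g-2$. Then
\[
\sum_{u\in U}\gcd(u,r)\ge r/2 .
\]
Indeed, $0\in U$ if $r\le g-2$. If $r=g-1\ge4$ the sum is at least $r-2$, and if
$r=2g-2\ge8$ it is at least $r-4$. Let $E$ be the sum of the non-separating divisors $D$
with $u_D\in U$. For such a divisor $\gcd(r,u_D-1,u_D+1)=1$, so the cover of
$\mathfrak M_{g-1}$ arising in case (2) is cyclic of degree prime to $p$. It splits,
because the mapping class group of genus $g-1$ is perfect.

Hence every one-form $\alpha$ on $\Sb$ pulls back to zero on $E$. As a section of
$\Omega^1(\log\partial\Sb)=\pi_*\omega^2$, it then vanishes along $E$. If $\alpha\ne0$,
the class $2\omega-\pi^*E$ is effective on $\cx$.

Among the spin structures in our component, the proportion with a given winding number
$u\in U$ on a fixed non-separating curve is $1/r$ for odd $r$. For even $r$ it is
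$1/(r(1\pm2^{-g}))$, by (W3). In both cases it is at least $2/(3r)$. So the push-forward
of $E$ to $\Mb_g$, divided by the degree, is $t\delta_{\mathrm{irr}}$ with
$t\ge1/(3r)>1/(6g)$. On $\Mb_{g,1}$ the class $\psi=\omega$ is nef \cite{Ke}, and
\[
\int\psi^{3g-2}=\frac1{24^gg!},\qquad
\int\psi^{3g-3}\delta_{\mathrm{irr}}=\frac{12g}{24^gg!}
\]
(see \cite{Pa}). Intersecting our effective class with $\psi^{3g-3}$ gives
$2-12gt\ge0$, a contradiction.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) in characteristic $p$]
The logarithmic derivative embeds the $p$-torsion of $\pic\Sb$ in $H^0(\Omega^1)$. So
there is no $p$-torsion, by Proposition~\ref{noforms}.

Let $\mathcal S$ be the smooth, proper lift of $\Sb$ to the Witt vectors of $k$. By the
Kummer sequence and proper base change, a line bundle on $\Sb$ extends to $\mathcal S$ as
soon as a power of order prime to $p$ does. In particular $\zeta$ extends when it is
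present, and so all of $\Lambda$ extends.

Let $\xi\in\pic\Sb$, with $n\ge1$. By smooth and proper base change,
$H^1(\Sb;\Q_l)=0$ and $H^2(\Sb;\Q_l)$ is spanned by $\Lambda$. So $\xi$ equals, modulo
torsion, a rational combination $\xi'$ of $\lambda$, the $\psi_i$ and the $D$. The
families over $\mathbb P^1$ of Section~\ref{curves} can be chosen over the Witt vectors.
The degree of $\xi'$ on a curve $B$ in characteristic zero then equals the degree of
$\xi$ on the reduction of $B$, which lies in $\frac1r\Z$. By Theorem~\ref{htwo}, the
coefficients of $\xi'$ lie in $\Z[1/r]$.

Since there is no $p$-torsion, $N\xi\in\Lambda$ for some $N$ prime to $p$. Thus $\xi$
extends to $\mathcal S$. But $\pic\mathcal S$ injects into the Picard group of the
geometric generic fibre, which is $\Lambda$. So $\xi\in\Lambda$.
\end{proof}

\section{Examples}\label{ex}

\subsection{No Marked Points}

Eliminating $\nu$ from (R2) and (R4) gives \eqref{jarvis}. For odd $r$ we may use
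\eqref{half} instead of (R2), and we obtain half of \eqref{jarvis}:
\[
\tfrac r2\beta=(r^2-6r+6)\lambda-r^2\mu+\tfrac{r-1}2\delta .
\]
For $g\ge5$ the group $\pic\Sb$ is free. By Lemma~\ref{coord} there is a single
non-separating Ramond divisor. A basis consists of all the other boundary components and
the two classes in the following table, where $\eta=\mu-\lambda+s\nu$.
\[
\begin{array}{|l|c|l|}
\hline
r\text{ odd}&\lambda,\ \nu&
\pic\mathfrak S=\langle\lambda,\nu\mid12\lambda=r^2\nu\rangle\\
\hline
r\text{ even}&\zeta,\ \eta&
\pic\mathfrak S=\langle\zeta,\eta\mid24\zeta+r^2\eta=0\rangle\\
\hline
\end{array}
\]
For $k=\C$ and $g\ge9$, the last column recovers the groups found in \cite{RW1}.

\subsection{Ramond Points, $r=2$}

Let $g\ge5$, and let $m_i=-1$ for $i\in J\ne\emptyset$ and $m_i=0$ otherwise. The torsion
subgroup of $\pic\Sb$ is $(\Z/2)^{|J|-1}$. The class $\mu$ is divisible by two modulo
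torsion if $|J|=2$, and it is not if $|J|\ge4$.

\subsection{Genus Four}

This example serves only to show that part (3) of the theorem needs its hypothesis. Let
$k=\C$, $g=4$, $r=3$ and $n=0$. The non-hyperelliptic curves with a canonical divisor
$3p+3q$ form a family of dimension eight \cite{KZ}. The roots $\co(p+q)$ thus give a
divisor $H\subset\Sb$ on which $h^0(\ce)>0$. Suppose that $H$ comes from $\Lambda$, and
write $H=x\lambda-\sum b_Dr_DD$ with rational coefficients. Let $b_0$ and $b_1$ be the
coefficients of the non-separating divisors of orders $\{0,0\}$ and $\{1,2\}$.

Attach a varying four-pointed rational curve to a fixed elliptic curve at four points.
Give the rational side the winding numbers $(1,1,1,2)$ or $(2,2,2,2)$. In the second case
the root on the elliptic curve is a $3$-torsion bundle, which we take to be non-trivial.
On every other component of every fibre the root has negative degree. So both families
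miss $H$, which gives $b_1=0$ and $4b_1-3b_0=0$.

Let $D$ be the divisor of elliptic tails carrying a non-trivial root. Its general point
has $h^0(\ce)=0$, and this persists when only the tail varies. Hence $x+b_D=0$. Varying
the point of attachment instead gives $b_D\ge0$. So $x\le0$. This is impossible, since
the image of $H$ in $\mathfrak M_4$ is a non-zero effective divisor and hence a positive
multiple of $\lambda$.

\section*{Conclusion}

Relations (R1)--(R5) are all the relations among the tautological and boundary classes
exactly when $g\ge3$. For $g\ge5$ they present the whole Picard group, for all $r$, $n$
and $\mathbf m$ and in every characteristic prime to $r$. In genus three and four we have
determined the subgroup generated by these classes, but not the quotient of the Picard
group by it.

\begin{thebibliography}{99}
\bibitem{AC1} E. Arbarello and M. Cornalba, \emph{The Picard groups of the moduli spaces
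of curves}, Topology 26 (1987).
\bibitem{AC2} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of moduli
spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).
\bibitem{CS} A. Calderon and N. Salter, \emph{Framed mapping class groups and the
monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25 (2023).
\bibitem{Ch} A. Chiodo, \emph{Towards an enumerative geometry of the moduli space of
twisted curves and $r$th roots}, Compos. Math. 144 (2008).
\bibitem{Co} M. Cornalba, \emph{A remark on the Picard group of spin moduli space}, Rend.
Lincei Mat. Appl. 2 (1991).
\bibitem{D1} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{D2} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67
(1987).
\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of
given genus}, Publ. Math. IH\'ES 36 (1969).
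\bibitem{FV} R. Fringuelli and F. Viviani, \emph{On the Picard group scheme of the moduli
stack of stable pointed curves}, arXiv:2005.06920.
\bibitem{Ge} E. Getzler, \emph{Intersection theory on $\overline M_{1,4}$ and elliptic
Gromov--Witten invariants}, J. Amer. Math. Soc. 10 (1997).
\bibitem{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of
$\overline M_{g,n}$}, J. Amer. Math. Soc. 15 (2002).
\bibitem{H1} J. Harer, \emph{The virtual cohomological dimension of the mapping class
group of an orientable surface}, Invent. Math. 84 (1986).
\bibitem{H2} J. Harer, \emph{The rational Picard group of the moduli space of Riemann
surfaces with spin structure}, Contemp. Math. 150 (1993).
\bibitem{HV} V. Hinich and A. Vaintrob, \emph{Augmented Teichm\"uller spaces and
orbifolds}, Selecta Math. 16 (2010).
\bibitem{J1} T. Jarvis, \emph{Geometry of the moduli of higher spin curves}, Internat. J.
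Math. 11 (2000).
\bibitem{J2} T. Jarvis, \emph{The Picard group of the moduli of higher spin curves}, New
York J. Math. 7 (2001); arXiv:math/9908085.
\bibitem{JKV} T. Jarvis, T. Kimura and A. Vaintrob, \emph{Moduli spaces of higher spin
curves and integrable hierarchies}, Compositio Math. 126 (2001).
\bibitem{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive
characteristic}, Ann. of Math. 149 (1999).
\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces
of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).
\bibitem{LL} A. Landesman and D. Litt, \emph{Canonical representations of surface groups},
Ann. of Math. 199 (2024).
\bibitem{Ma} M. Matsumoto, \emph{A presentation of mapping class groups in terms of Artin
groups and geometric monodromy of singularities}, Math. Ann. 316 (2000).
\bibitem{Mo} S. Morita, \emph{Families of Jacobian manifolds and characteristic classes of
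surface bundles II}, Math. Proc. Cambridge Philos. Soc. 105 (1989).
\bibitem{Mw} A. Moriwaki, \emph{The $\Q$-Picard group of the moduli space of curves in
positive characteristic}, Internat. J. Math. 12 (2001).
\bibitem{Mu} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci.
\'Ecole Norm. Sup. 4 (1971).
\bibitem{Pa} R. Pandharipande, \emph{Descendent bounds for effective divisors on
$\overline M_g$}, J. Algebraic Geom. 21 (2012).
\bibitem{Pe} L. Pernigotti, \emph{On the rational Picard group of the moduli space of
higher spin curves}, arXiv:1301.5207.
\bibitem{P1} A. Putman, \emph{A note on the abelianizations of finite-index subgroups of
the mapping class group}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{P2} A. Putman, \emph{The second rational homology group of the moduli space of
curves with level structures}, Adv. Math. 229 (2012).
\bibitem{RW1} O. Randal-Williams, \emph{The Picard group of the moduli space of $r$-Spin
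Riemann surfaces}, Adv. Math. 231 (2012).
\bibitem{RW2} O. Randal-Williams, \emph{Homology of the moduli spaces and mapping class
groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7 (2014).
\end{thebibliography}
\end{document}
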